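\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{defi}[thm]{Definition}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
  \newtheorem{ex}[thm]{Example}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\p}{\partial}
\newcommand{\He}{\mathit{He}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Definiteness and zeros of jointly orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felder and Willwacher proved that $k$ weights on disjoint intervals have a unique jointly orthogonal system of polynomials in each degree. We determine all $k$-tuples of moment functionals for which this holds and continues to hold after reweighting by squares. The condition is that one determinant does not vanish on squares of real polynomials; neither disjointness nor positivity is needed. Under this condition the polynomials have real simple zeros and are classified by them, as in Stieltjes' theorem. For arbitrary weights on disjoint intervals we also find all interlacing pairs.
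\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be a real linear functional on $\R[x]$ with $L(p^2)\neq 0$ for all $p\neq 0$. Then one of the forms $\pm L(fg)$ is an inner product, so there is an orthogonal polynomial of each degree, unique up to a factor. Its zeros are real and simple, and they interlace with those of the next one.

We prove counterparts of these classical facts for $k\geq 2$ real linear functionals $L_1,\dots,L_k$ on $\R[x]$. The basic example is
\begin{equation}\label{equ:intervals}
 L_j(f)=\int_{I_j}f(x)w_j(x)\,dx,
\end{equation}
where $I_1,\dots,I_k$ are disjoint intervals, numbered from left to right, and each $w_j$ is positive almost everywhere on $I_j$ and has finite moments. In general we assume no positivity.

We use the notation of \cite{FW}. Thus $V_n\subset\R[x]$ consists of the polynomials of degree at most $n$, and $V^r$ of the symmetric polynomials in $r$ variables. The subspace $V^r_n\subset V^r$ is defined by having degree at most $n$ in each variable. It has dimension $\binom{n+r}{r}$ and is spanned by the \emph{rank one tensors} $p^{(r)}=p(x_1)\cdots p(x_r)$ with $p\in V_n$. The functionals define a symmetric bilinear form on $V^k$,
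\begin{equation}\label{equ:form}
 \skp{P}{Q}=(L_1\otimes\dots\otimes L_k)\Big(PQ\prod_{i<j}(x_j-x_i)\Big).
\end{equation}
Applying the same formula to the $k-1$ functionals other than $L_j$ gives a form $\skp{\,}{\,}_{(j)}$ on $V^{k-1}$. By Vandermonde's formula, $\skp{p^{(k)}}{q^{(k)}}=\tau(pq)$, where
\[
 \tau(f)=\det M(f),\qquad M(f)=\big(L_j(x^{i-1}f)\big)_{i,j=1}^k .
\]

\begin{defi}[\cite{FW}]
A jointly orthogonal system of degree $n$ is a family of real polynomials $E_\alpha$ of degree $n$ such that the $E_\alpha^{(k-1)}$ form a basis of $V_n^{k-1}$ which is orthogonal for all the forms $\skp{\,}{\,}_{(1)},\dots,\skp{\,}{\,}_{(k)}$.
\end{defi}

Uniqueness will always be meant up to scaling and order. The main theorem of Felder and Willwacher \cite[Theorem 1.2]{FW} says that the functionals \eqref{equ:intervals} have a unique jointly orthogonal system of each degree. In \cite[\S 5.3]{FW} this is stated more generally for positive definite functionals satisfying two conditions. Definiteness Condition 1 is that $\tau(p^2)\neq0$ for $p\neq 0$. Definiteness Condition 2 asks the same of every subfamily of $k-1$ functionals.

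Our main result is that the first condition suffices on its own, and that it is necessary as soon as the conclusion is required to survive reweighting. Put $L_\lambda=\sum_j\lambda_jL_j$ for $\lambda\in\R^k$, and let $U\subset\R[x]$ be the common kernel of the $L_j$.

\begin{thm}\label{thm:main}
For arbitrary real linear functionals $L_1,\dots,L_k$ on $\R[x]$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\tau(p^2)\neq 0$ for every non-zero $p\in\R[x]$.
\item[(b)] Every non-zero $u\in U$ changes sign at least $k$ times on $\R$.
\item[(c)] For every $\lambda\neq0$ there is a $q\in V_{k-1}$ with $L_\lambda(qp^2)>0$ for all $p\neq 0$.
\item[(d)] The form \eqref{equ:form} is positive or negative definite on $V^k$.
\item[(e)] For every non-zero $p\in\R[x]$ and every $n$, the functionals $f\mapsto L_j(p^2f)$ have a unique jointly orthogonal system of degree $n$.
\end{enumerate}
Condition (e) already follows from its case $n=1$.
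\end{thm}

We call such functionals \emph{definite}. For compactly supported measures this means that every non-trivial linear combination has infinite support and at most $k-1$ sign changes (Corollary \ref{cor:measures}). The class \eqref{equ:intervals} is closed under the reweighting in (e). The reweighting cannot be left out of the equivalence (Example \ref{ex:reweight}).

The members of a jointly orthogonal system can be told apart by their zeros. For definite functionals and $p\neq0$, condition (a) gives a unique monic polynomial $v_p$ of degree $k$ with $p^2v_p\in U$. By (b) it has $k$ simple real zeros. We say that a zero $\xi$ of a polynomial $E$ has \emph{type} $j$ if it is the $j$-th smallest zero of $v_{E/(x-\xi)}$.

\begin{thm}\label{thm:zeros}
Let $L_1,\dots,L_k$ be definite. Each member of the jointly orthogonal system of degree $n$ has $n$ simple real zeros $x_1<\dots<x_n$, and each $x_i$ has a type $j_i$. The sequence of types defines a bijection from the system onto the set of sequences $1\leq j_1\leq\dots\leq j_n\leq k$.

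In the case \eqref{equ:intervals} a zero of type $j$ lies in the interior of $I_j$. Hence for every decomposition $n=n_1+\dots+n_k$ exactly one member has $n_j$ zeros in $I_j$ for all $j$.
\end{thm}

On disjoint intervals, two members interlace whenever these numbers allow it.

\begin{thm}\label{thm:interlace}
In the case \eqref{equ:intervals}, let $E$ and $F$ be distinct members of the jointly orthogonal systems of degrees $n$ and $n'\in\{n,n+1\}$, with increasingly ordered zeros $x_i$ and $y_i$. Let $d_l$ be the number of zeros of $F$ in $I_1\cup\dots\cup I_l$ minus the number of zeros of $E$ there. Then
\begin{equation}\label{equ:chain}
 y_1<x_1<y_2<x_2<\cdots
\end{equation}
if and only if $d_l\in\{0,1\}$ for all $l$.
\end{thm}

Finally, the determinantal shape of \eqref{equ:form} is itself forced. Say that the \emph{rank 1 Gram-Schmidt algorithm} of \cite[\S 6]{FW} succeeds for an inner product on $V^k$ if, for every $n$, the orthogonal complement of $V^k_{n-1}$ in $V^k_n$ has an orthogonal basis of rank one tensors.

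\begin{prop}\label{prop:favard}
Let $\Lambda$ be a linear functional on $V^k$ such that $\Lambda(PQ)$ is an inner product. It is of the form \eqref{equ:form} if and only if the algorithm succeeds for the inner product $\Lambda(g^{(k)}PQ)$ for every non-zero polynomial $g\geq 0$.
\end{prop}

As in \cite{FW}, the proofs rest on the multiparameter eigenvalue problem
\begin{equation}\label{equ:eig}
 L_\lambda(Eh)=0\quad\text{for all }h\in V_{n+k-2},\qquad 0\neq\lambda\in\R^k,\quad 0\neq E\in V_n .
\end{equation}
For semiclassical functionals its solutions are the maximally degenerate orthogonal polynomials of Bertola, Chavez-Heredia and Grava \cite{BCG}.

Earlier results in the direction of Theorems \ref{thm:zeros} and \ref{thm:interlace} rely on a differential equation. The Heine-Stieltjes polynomials are jointly orthogonal for particular weights of Jacobi type \cite[\S 3]{FW}, and for them Theorem \ref{thm:zeros} is the theorem of Stieltjes \cite{St}. Their interlacing is due to Bourget and McMillen \cite{BM} for $k=2$ and to Br\"and\'en \cite{Br} for all $k$. Br\"and\'en treats all non-degenerate differential operators that preserve real-rootedness. For general weights no such operator is available.

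The closest work on definiteness is in real algebraic geometry. Under (b), the space $U\cap V_{2n+k-1}$ is a vastly real linear system in the sense of Kummer and Sinn \cite{KS}, who characterize the hyperbolicity of secant varieties by this property. The case $n=2$ is that of the maximally writhed knots of Mikhalkin and Orevkov \cite{MO}. Agostini, Kummer and Park \cite{AKP} have recently given symmetric determinantal representations of the secant varieties of rational normal curves, together with further results on vastly real systems. The passage from (b) to (d) and to the reality of the spectrum belongs to this circle of ideas, and we claim no novelty for it. To our knowledge, the implication (a)$\Rightarrow$(b), the necessity in Theorem \ref{thm:main}, and the other three statements above are new.

\begin{rem}
Condition (a) tests only real polynomials, whereas the usual definiteness arguments of multiparameter theory \cite{At} test complex ones. For $k=2$ the difference is bridged by Calabi's theorem on pencils of real quadratic forms \cite{Ca}. For general $k$ we use a version of Klein's formula for real plane curves \cite{Kl}.
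\end{rem}

\subsection*{Structure of the paper}
Section \ref{sec:examples} contains examples, one of which is the starting point of a deformation argument. Section \ref{sec:definite} treats the implications (a)$\Rightarrow$(b) and (e)$\Rightarrow$(a). In section \ref{sec:eig} we solve \eqref{equ:eig} and deduce Theorems \ref{thm:main} and \ref{thm:zeros}. Theorem \ref{thm:interlace} is proved in section \ref{sec:interlace}, and Proposition \ref{prop:favard} in section \ref{sec:gramschmidt}. Two lemmas on real zeros are proved in the appendices.

\section{Examples}\label{sec:examples}

\subsection{Overlapping weights}
Say that a signed measure $\mu$ on $\R$ \emph{changes sign at most $k-1$ times} if $q\mu\geq0$ for some non-zero $q\in V_{k-1}$. Theorem \ref{thm:main} has the following consequence.

\begin{cor}\label{cor:measures}
Let $L_j(f)=\int f\,d\mu_j$ for signed measures $\mu_j$ with finite moments. If every non-trivial linear combination of the $\mu_j$ has infinite support and changes sign at most $k-1$ times, then the $L_j$ are definite. For compactly supported measures the converse holds.
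\end{cor}
\begin{proof}
The hypothesis gives (c) directly. Conversely, let $\mu=\sum_j\lambda_j\mu_j$ have compact support and let $q$ be as in (c). Approximating square roots of non-negative continuous functions by polynomials shows that $q\mu\geq0$. The support is infinite, since otherwise some $p\neq0$ would vanish on it.
\end{proof}

This covers \eqref{equ:intervals}, and also any weights that form a Chebyshev system on one common interval. An example is $w_j=e^{-(x-a_j)^2}$ on $\R$ with distinct $a_j$.

\subsection{Hermite polynomials}\label{sec:hermite}
Let $w=e^{-x^2/2}$ and $L_j(f)=\int_\R x^{j-1}fw\,dx$. Then $U$ is the orthogonal complement of $V_{k-1}$ for the weight $w$. It is spanned by the monic Hermite polynomials $\He_m=e^{-\p^2/2}x^m$ with $m\geq k$. Condition (b) holds: a polynomial $u\neq 0$ with fewer than $k$ sign changes satisfies $qu\geq0$ for some non-zero $q\in V_{k-1}$, so it is not in $U$.

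Here \eqref{equ:eig} can be solved directly. With $q=\sum_j\lambda_jx^{j-1}$ it says that $qE\in V_{n+k-1}$ is orthogonal to $V_{n+k-2}$. So, up to scaling, $qE=\He_{n+k-1}$ with $q$ and $E$ monic. Number the zeros of $\He_{n+k-1}$ increasingly. The solutions then correspond to the subsets $\{b_1<\dots<b_n\}$ of $\{1,\dots,n+k-1\}$, where the $i$-th zero $x_i$ of $E$ is the zero numbered $b_i$.

For $e=E/(x-x_i)$ we have $v_e=(x-x_i)q$, because $e^2(x-x_i)q=e\,\He_{n+k-1}$ is orthogonal to $V_{k-1}$. Exactly $b_i-i$ zeros of $q$ lie to the left of $x_i$, so $x_i$ has type $b_i-i+1$. Thus \emph{the types give a bijection from the solutions of \eqref{equ:eig}, up to scaling, onto the sequences $1\leq j_1\leq\dots\leq j_n\leq k$.}

\begin{rem}
For $k=3$ no basis of the span of these functionals satisfies Definiteness Condition 2. Indeed, a plane in $V_2$ other than $V_1$ contains a quadratic $q$ with two distinct real zeros. For non-zero $\ell\in V_1$ the product $\ell q$ is negative somewhere, and by density of polynomials $\int\ell qp^2w\,dx<0$ for some $p$. So the corresponding pair of functionals violates (c), and hence (a). At most one of the three pairs in a basis corresponds to the plane $V_1$.
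\end{rem}

\subsection{Two counterexamples}

\begin{ex}\label{ex:reweight}
Existence and uniqueness for $p=1$ alone do not imply definiteness. Take $w_1=1$ and $w_2=2+x+tx^2$ on $[-1,1]$. Let $\chi_n$ be the characteristic polynomial of the second inner product relative to the first on $V_n$. For $t=0$ its roots are the shifted zeros of the Legendre polynomial of degree $n+1$. So the discriminant of $\chi_n$ and the resultant of $\chi_n$ and $\chi_{n-1}$ are non-zero polynomials in $t$.

Choose $t>1/2$ where none of them vanishes. Then each $V_n$ has a unique common orthogonal basis, and no member of it lies in $V_{n-1}$. But some $w_2-cw_1$ changes sign twice, so the pair is not definite.
\end{ex}

\begin{ex}\label{ex:degreeone}
For $n\geq2$ we will need (a) only on $V_n$ to obtain the system of degree $n$. For $n=1$ this is not enough. Let $L_1$ and $L_2$ take the values $1,0,-1,0$ and $0,1,0,-3$ on $1,x,x^2,x^3$. Then $\tau(1)=1$ and $\tau((x-s)^2)=s^4+3$. However, $x-z$ and $x-z'$ are jointly orthogonal only if $zz'=1$ and $z+z'=0$, and these equations have no real solution.
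\end{ex}

\section{Definiteness}\label{sec:definite}

\subsection{Definitions}
Looking at the columns and at the rows of $M(f)$, we see that
\begin{equation}\label{equ:singular}
\begin{aligned}
 \tau(f)=0&\iff L_\lambda(fV_{k-1})=0\text{ for some }\lambda\neq0\\
 &\iff fq\in U\text{ for some non-zero }q\in V_{k-1}.
\end{aligned}
\end{equation}
Let $M'(f)$ consist of the first $k-1$ rows of $M(f)$. Define $\Delta(p,q)\in\R^k$ by
\[
\Delta(p,q)_j=(-1)^j\skp{p^{(k-1)}}{q^{(k-1)}}_{(j)}.
\]
This is the vector of signed maximal minors of $M'(pq)$. It lies in the kernel of $M'(pq)$, and it vanishes exactly when $M'(pq)$ has rank less than $k-1$.

We will work one degree at a time, with the following truncation of (b).

\vskip .3cm

{\bf Condition $S_n$:} Every non-zero $u\in U\cap V_{2n+k-1}$ changes sign at least $k$ times.

\vskip .3cm

If $f\geq0$ and $q\in V_{k-1}$, then $fq$ changes sign at most $k-1$ times. By \eqref{equ:singular}, Condition $S_n$ therefore implies that
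\begin{equation}\label{equ:nonneg}
 \tau(f)\neq0\quad\text{for all non-zero }f\in V_{2n}\text{ with }f\geq0 .
\end{equation}

\subsection{From squares to sign changes}

\begin{prop}\label{prop:squares}
Let $n\geq2$, and suppose that $\tau(p^2)\neq0$ for all non-zero $p\in V_n$. Then Condition $S_n$ holds.
\end{prop}

The proof reduces the statement to polynomials with many double zeros, in the spirit of the description of maximally writhed knots by their tangent planes \cite{MO}.

\begin{proof}
Regard a non-zero $g\in V_d$ as a binary form of degree $d$, with a zero of multiplicity $d-\deg g$ at infinity. Let $Z(g)$ be the number of its zeros of odd multiplicity on $\RP^1$. The function $Z$ is lower semicontinuous. It is constant near any $g$ without multiple zeros on $\RP^1$.

For $1\leq m\leq n$ and non-zero $r\in V_{n-m}$ put
\[
 U_{m,r}=\{g\in V_{2m+k-1}: r^2g\in U\}.
\]
Since $\tau(r^2)\neq0$, this is a complement of $V_{k-1}$ in $V_{2m+k-1}$. It has dimension $2m$ and depends continuously on $r$. We show by induction on $m$ that $Z(g)\geq k+1$ for all non-zero $g\in U_{m,r}$. Note that if $g$ has a multiple zero on $\RP^1$, then $g=\ell^2h$ with $\ell\in V_1$ and $h\in V_{2m+k-3}$, and $(r\ell)^2h\in U$.

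For $m=1$ such a factorization would give $\tau((r\ell)^2)=0$, which is excluded. So $Z(g)$ is locally constant on the set of pairs $(r,g)$ with $0\neq g\in U_{1,r}$. This set is a bundle of punctured planes over $V_{n-1}\setminus\{0\}$, and it is connected because $n\geq2$. Take $r=1$ and let $g$ be the monic element of $U$ of degree $k$. By Lemma \ref{lem:klein} it has $k$ simple real zeros, and as an element of $V_{k+1}$ it has one more at infinity. Hence $Z=k+1$ throughout.

Let $m\geq2$. Since $\dim U_{m,r}\geq4$, some non-zero $g\in U_{m,r}$ has a multiple zero on $\RP^1$. Every such $g$ satisfies $Z(g)=Z(h)\geq k+1$ by induction, as $h\in U_{m-1,r\ell}$. So the subset of $U_{m,r}\setminus\{0\}$ where $Z\geq k+1$ is open and non-empty. Its complement consists of forms without multiple zeros on $\RP^1$, so it is open too. By connectedness the complement is empty.

Now take $m=n$ and $r=1$. At most one of the zeros counted by $Z$ is at infinity, and the others are sign changes.
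\end{proof}

\subsection{Necessity}

\begin{lemma}\label{lem:necessary}
If there is a unique jointly orthogonal system of degree $1$, then $\tau(1)\neq0$.
\end{lemma}
\begin{proof}
The tensors $(x-z_\alpha)^{(k-1)}$, $\alpha=1,\dots,k$, form a basis of $V_1^{k-1}$ exactly when the $z_\alpha$ are distinct. Put $U'=U\cap V_k$, so that $\dim U'\geq1$. For $z\neq z'$ we have $\Delta(x-z,x-z')=0$ if and only if the rows of $M'((x-z)(x-z'))$ are dependent. This says that some non-zero $u\in U'$ vanishes at $z$ and $z'$.

If $\dim U'\geq3$, then any $k$ distinct points give a jointly orthogonal system, contrary to uniqueness. So $\dim U'\leq2$. Let $z_1,\dots,z_k$ be the zeros of the given system. We claim that some non-zero $u\in U'$ vanishes at all of them. This is clear if $\dim U'=1$. If $\dim U'=2$, the evaluations at the $z_\alpha$ are pairwise dependent on $U'$, so they span at most a line, and the claim follows.

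Thus $u$ has degree $k$ and $k$ simple real zeros. If $\dim U'=2$, the zeros of nearby elements of $U'$ give other jointly orthogonal systems. Hence $U'=\R u$ and $U\cap V_{k-1}=0$. Now apply \eqref{equ:singular}.
\end{proof}

\section{Joint orthogonality and the eigenvalue problem}\label{sec:eig}
Condition $S_n$ is assumed in sections \ref{sec:props}--\ref{sec:relation}. Only the values of the $L_j$ on $V_{2n+k-1}$ will enter. For non-zero $e\in V_{n-1}$ the polynomial $v_e$ is then defined and has $k$ simple real zeros.

\subsection{Properties of solutions}\label{sec:props}

\begin{lemma}\label{lem:solutions}
Let $(\lambda,E)$ solve \eqref{equ:eig}.
\begin{enumerate}
\item[(i)] $E$ has degree $n$ and simple real zeros, and each zero has a type.
\item[(ii)] $\lambda$ and $E$ determine each other up to scaling, and $\lambda$ is proportional to $\Delta(E,E)\neq0$.
\item[(iii)] If $\kappa\in\R^k$ and $G\in V_n$ satisfy $L_\kappa(Eh)+L_\lambda(Gh)=0$ for all $h\in V_{n+k-2}$, then $\kappa\in\R\lambda$ and $G\in\R E$.
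\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\deg E<n$, then $L_\lambda(E^2V_{k-1})=0$. If $E=fe$ with a non-negative quadratic $f$, then $L_\lambda(fe^2V_{k-1})=0$. Both contradict \eqref{equ:nonneg}. This proves the first two assertions.

Now let $E=(x-\xi)e$. By \eqref{equ:eig}, $L_\lambda$ vanishes on $e^2(x-\xi)V_{k-1}$. Therefore $L_\lambda(e^2f)=f(\xi)L_\lambda(e^2)$ for all $f\in V_k$. Since $\tau(e^2)\neq0$, we have $L_\lambda(e^2)\neq0$. Taking $f=v_e$ gives $v_e(\xi)=0$.

(ii) For fixed $\lambda$, the solutions $E$ together with $0$ form a vector space. By (i) it meets $V_{n-1}$ trivially, so it is a line. For fixed $E$, the vector $\lambda$ lies in the kernel of $M'(E^2)$. As $M(E^2)$ is invertible, this kernel is the line spanned by $\Delta(E,E)$.

(iii) Take $h=x^iE$ with $0\leq i\leq k-2$. Then $L_\lambda(Gh)=0$ by \eqref{equ:eig}, so $\kappa\in\ker M'(E^2)=\R\lambda$. The equation now reduces to $L_\lambda(Gh)=0$ for all $h\in V_{n+k-2}$, and (ii) gives $G\in\R E$.
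\end{proof}

\subsection{Counting solutions}

\begin{prop}\label{prop:count}
The types give a bijection from the solutions of \eqref{equ:eig}, up to scaling, onto the sequences $1\leq j_1\leq\dots\leq j_n\leq k$. In particular there are $\binom{n+k-1}{k-1}$ solutions.
\end{prop}
\begin{proof}
We deform the functionals to those of section \ref{sec:hermite}. Put $d=2n+k-1$. As $\tau(1)\neq0$, the space $U\cap V_d$ has a basis of monic polynomials $u_m$ of degrees $m=k,\dots,d$. For $0\leq t\leq1$ put
\[
 u_m^t=e^{-(1-t)\p^2/2}\big(t^mu_m(x/t)\big).
\]
These polynomials are monic of degree $m$ and depend polynomially on $t$. We have $u^1_m=u_m$ and $u^0_m=\He_m$. Let $L_j^t$ be the functional on $V_d$ that agrees with $L_j$ on $V_{k-1}$ and vanishes on all $u_m^t$. The common kernel of the $L_j^t$ is the span of the $u_m^t$.

For $t>0$ this kernel arises from $U\cap V_d$ by a dilation followed by $e^{-(1-t)\p^2/2}$. So Condition $S_n$ holds by Lemma \ref{lem:heat}. For $t=0$ the $L_j^t$ span the same space as the functionals of section \ref{sec:hermite}, and Condition $S_n$ holds as well.

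Let $X\subset[0,1]\times\RP^{k-1}\times\RP^n$ be the compact set of triples $(t,[\lambda],[E])$ solving \eqref{equ:eig} for the $L_j^t$. In affine charts it is given by $n+k-1$ equations in $t$ and $n+k-1$ further unknowns. By Lemma \ref{lem:solutions}(iii), the Jacobian with respect to these unknowns is invertible. Hence $X\to[0,1]$ is a finite covering, and $X$ is a disjoint union of graphs of continuous maps.

Along each graph the zeros $x_i$ of $E$ are real, simple and continuous in $t$. The same is true of the zeros of each $v_{E/(x-x_i)}$, and $x_i$ is always one of them. So the types are constant along the graph. The assertion was verified for $t=0$ in section \ref{sec:hermite}, and it follows for $t=1$.
\end{proof}

\subsection{The relation to joint orthogonality}\label{sec:relation}
The arguments for joint orthogonality and uniqueness below are those of \cite[\S 5]{FW}. We include them to show that neither positivity nor Definiteness Condition 2 is involved.

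\begin{prop}\label{prop:system}
The solutions $E_\alpha$ of \eqref{equ:eig} form the unique jointly orthogonal system of degree $n$. The form \eqref{equ:form} is definite on $V_n^k$, and the $E_\alpha^{(k)}$ are an orthogonal basis of the orthogonal complement of $V_{n-1}^k$ in $V_n^k$.
\end{prop}
\begin{proof}
For $\alpha\neq\beta$ the vectors $\lambda_\alpha$ and $\lambda_\beta$ are independent, and both lie in the kernel of $M'(E_\alpha E_\beta)$. Hence $\Delta(E_\alpha,E_\beta)=0$ and $\tau(E_\alpha E_\beta)=0$. Since $\Delta(E_\alpha,E_\alpha)\neq0$, the $E_\alpha^{(k-1)}$ are linearly independent. By Proposition \ref{prop:count} their number is $\dim V_n^{k-1}$. So the $E_\alpha$ form a jointly orthogonal system.

Let $F$ be a member of any jointly orthogonal system of degree $n$, and put $\lambda=\Delta(F,F)$. This vector is non-zero because $\tau(F^2)\neq0$. For $p\in V_n$, expand $p^{(k-1)}$ in the basis given by the system, and let $\phi(p)$ be the coefficient of $F^{(k-1)}$. Orthogonality gives $\Delta(F,p)=\phi(p)\lambda$, and therefore
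\[
 \phi(p)\,L_\lambda(x^iFp)=0\qquad(0\leq i\leq k-2).
\]
Both factors are polynomials in $p$, and $\phi(F)=1$. So the second factor vanishes identically, which means that $(\lambda,F)$ solves \eqref{equ:eig}. Comparing the numbers of members gives uniqueness.

For $p\in V_{n-1}$ we have $L_{\lambda_\alpha}(E_\alpha pV_{k-1})=0$, so $\tau(E_\alpha p)=0$. Thus $E_\alpha^{(k)}$ is orthogonal to $V_{n-1}^k$. Consider now the tensors $E^{(k)}$ for the members $E$ of the systems of all degrees $m\leq n$. They are pairwise orthogonal, the numbers $\tau(E^2)$ are non-zero, and there are $\binom{n+k}{k}$ of them. So they form a basis of $V_n^k$. The numbers $\tau(E^2)$ all have the same sign, since $V_n\setminus\{0\}$ is connected for $n\geq1$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:zeros}}
Proposition \ref{prop:squares} gives (a)$\Rightarrow$(b), and Proposition \ref{prop:system} gives (b)$\Rightarrow$(d). The implication (d)$\Rightarrow$(a) is trivial. Condition (a) passes to the functionals $L_j(p^2\,\cdot\,)$, so it implies (e) by the same two propositions. Conversely, if (e) holds for $n=1$, then Lemma \ref{lem:necessary} applied to $L_j(p^2\,\cdot\,)$ gives (a). By \eqref{equ:singular}, (c) implies (a).

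It remains to derive (c) from (b). Fix $\lambda\neq0$. Let $f$ range over the non-zero elements of $V_{2n}$ with $f\geq0$. The vectors $M(f)\lambda$ form a convex subset of $\R^k$, which does not contain $0$ by \eqref{equ:nonneg}. So there is a $q_n\in V_{k-1}$ of norm one with $L_\lambda(q_nf)\geq0$ for all these $f$. A limit point $q\neq0$ of the $q_n$ satisfies $L_\lambda(qp^2)\geq0$ for all $p$. If equality held for some $p\neq0$, the Cauchy-Schwarz inequality would give $L_\lambda(qph)=0$ for all $h$. Then $\tau((qp)^2)=0$, a contradiction. This proves Theorem \ref{thm:main}.

The first part of Theorem \ref{thm:zeros} follows from Lemma \ref{lem:solutions} and Propositions \ref{prop:count} and \ref{prop:system}. In the case \eqref{equ:intervals}, every non-zero $u\in U$ changes sign inside each $I_j$. So (b) holds, and the $j$-th zero of any $v_p$ lies in the interior of $I_j$. This gives the second part.
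\hfill\qed

\begin{rem}
For $n\geq2$, the conclusions of Propositions \ref{prop:count} and \ref{prop:system} hold in all degrees up to $n$ as soon as $\tau(p^2)\neq0$ on $V_n\setminus\{0\}$. By Example \ref{ex:degreeone} the bound $n\geq2$ is sharp.
\end{rem}

\section{Interlacing}\label{sec:interlace}
In this section the functionals are given by \eqref{equ:intervals}. The method is to count the sign changes of a difference of two quadrature formulas, as in the Markov-Krein theory \cite{KaSt}. Let $\mu_\lambda$ be the signed measure with density $\lambda_jw_j$ on $I_j$. Choose points $s_l$ with $\sup I_l\leq s_l\leq\inf I_{l+1}$, and put $q=(x-s_1)\cdots(x-s_{k-1})$.

\begin{lemma}\label{lem:quadrature}
Let $(\lambda,E)$ solve \eqref{equ:eig}, and let $x_1,\dots,x_n$ be the zeros of $E$. Then all $\lambda_j$ are non-zero, and the sign of $\lambda$ can be chosen so that $q\mu_\lambda\geq0$. With this choice there are numbers $c_i$ with $c_iq(x_i)>0$ such that
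\[
 R_E=\mu_\lambda-\sum_ic_i\delta_{x_i}
\]
annihilates $V_{2n+k-2}$ and is positive on monic polynomials of degree $2n+k-1$.
\end{lemma}
\begin{proof}
The forms $\skp{\,}{\,}_{(j)}$ are given by integrals with positive weights. By Lemma \ref{lem:solutions}(ii) the $\lambda_j$ are therefore non-zero and alternate in sign, as $q$ does on the intervals.

Choose the $c_i$ so that $R_E$ annihilates $V_{n-1}$. It annihilates $EV_{n+k-2}$ by \eqref{equ:eig}, and hence all of $V_{2n+k-2}$. For $e=E/(x-x_i)$ this gives $c_iq(x_i)e(x_i)^2=L_\lambda(qe^2)>0$. The last assertion follows from $R_E(qE^2)=L_\lambda(qE^2)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interlace}]
The condition is clearly necessary. Assume that it holds and that \eqref{equ:chain} fails. Put
\[
 d^{+}(a)=\#\{y_i\leq a\}-\#\{x_i<a\},\qquad d^{-}(a)=\#\{y_i<a\}-\#\{x_i\leq a\}.
\]
For some $i$, either $y_{i+1}\leq x_i$ or $x_i\leq y_i$. Take $a=x_i$. In the first case $d^+(a)\geq2$, and we put $\eta=1$ and $d=d^+(a)$. In the second case $d^-(a)\leq-1$, and we put $\eta=-1$ and $d=d^-(a)$. In both cases
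\begin{equation}\label{equ:eta}
 2\eta d\geq\eta+3 .
\end{equation}

Let $I_j$ be the interval containing $a$. Let $\lambda$ and $\kappa$ be the eigenvalues of $E$ and $F$, with signs as in Lemma \ref{lem:quadrature} and scaled so that $\kappa_j=\lambda_j$. The signed measure $\nu=R_F-R_E$ annihilates $V_{2n+k-2}$. If $n'=n+1$, it is negative on monic polynomials of degree $2n+k-1$. Moreover $\kappa\neq\lambda$. Otherwise $\nu$ would be supported on at most $2n+1$ points and annihilate $V_{2n}$. It would then vanish, and $E$ and $F$ would have the same zeros.

Define a step function $\epsilon$ with values $0$ and $1$ on the intervals. On $I_l$ with $l\neq j$ it is $1$ if $|\kappa_l|>|\lambda_l|$, and $0$ otherwise. On $I_j$ it has a single jump, of size $\eta$, at $a$. To a zero of $F$ at $a$ we assign the value $0$, and to the zero of $E$ at $a$ the value $1$. Let $\eta_l\in\{0,\pm1\}$ be the jump of $\epsilon$ from $I_l$ to $I_{l+1}$, and let $\epsilon_+$ be its rightmost value.

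Away from $a$, the measure $(2\epsilon-1)q\nu$ is non-negative except at the $y_i$ with $\epsilon=1$ and at the $x_i$ with $\epsilon=0$. Put
\[
 P=(2\epsilon_+-1)(x-a)\prod_{\eta_l=0}(x-s_l)\prod_{\epsilon(y_i)=1}(x-y_i)^2\prod_{\epsilon(x_i)=0}(x-x_i)^2 .
\]
On the intervals $P$ has the sign of $(2\epsilon-1)q$, and it vanishes at $a$ and at the exceptional points. So $P\nu\geq0$. Since $\kappa\neq\lambda$, the absolutely continuous part of $\nu$ is non-zero, and hence $\nu(P)>0$.

We now bound the degree of $P$. Summation by parts gives
\[
 \sum_i\epsilon(y_i)-\sum_i\epsilon(x_i)=\epsilon_+d_k-\sum_{l<k}\eta_ld_l-\eta d .
\]
Consequently
\[
 \deg P=2n+k+2\epsilon_+d_k-\sum_{l<k}\big(|\eta_l|+2\eta_ld_l\big)-2\eta d .
\]
As $d_l\in\{0,1\}$, we have $|\eta_l|+2\eta_ld_l\geq\eta_l$. The sum $\eta+\sum_l\eta_l$ of all jumps is at least $\epsilon_+-1$. Together with \eqref{equ:eta} this gives
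\[
 \deg P\leq2n+k-2+\epsilon_+(2d_k-1).
\]
If $\deg P\leq2n+k-2$, then $\nu(P)=0$. Otherwise $\epsilon_+=d_k=1$, so $n'=n+1$ and $P$ is monic of degree $2n+k-1$. Then $\nu(P)<0$. Both cases contradict $\nu(P)>0$.
\end{proof}

Theorem \ref{thm:interlace} does not extend to all definite functionals with types in place of intervals. In section \ref{sec:hermite}, members of the same degree share zeros.

\section{The rank 1 Gram-Schmidt algorithm}\label{sec:gramschmidt}
The idea in this section is that the first step of the algorithm encodes the Fay identity, which is known from the theory of the KP hierarchy to express the Pl\"ucker relations, cf.\ \cite{Mi}.

\begin{proof}[Proof of Proposition \ref{prop:favard}]
A non-zero $g\geq0$ equals $|h|^2$ for some $h\in\C[x]$. So $g^{(k)}=|h^{(k)}|^2$ is a sum of two squares in $V^k$, and $\Lambda(g^{(k)}PQ)$ is an inner product. If $\Lambda(PQ)$ has the form \eqref{equ:form}, then the functionals $L_j(g\,\cdot\,)$ satisfy (d), and the algorithm succeeds by Proposition \ref{prop:system}.

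For the converse we may assume $\Lambda(1)=1$. Put $\sigma(f)=\Lambda(f^{(k)})$ and, for fixed $g$,
\[
B(z,z')=(z-z')\,\sigma\big(g\,(x-z)(x-z')\big).
\]
This is skew-symmetric and has degree at most $k+1$ in each variable, so it defines a skew form on $V_{k+1}^*$. For $g\geq 0$, the first step of the algorithm gives $k$ distinct points $z_\alpha$ with $B(z_\alpha,z_\beta)=0$ and $\sigma(g(x-z_\alpha))=0$. So the skew form vanishes on the hyperplane spanned by the evaluations at the $z_\alpha$ and the coefficient of $x^{k+1}$. It therefore has rank at most $2$, and its Pfaffians of size $4$ vanish.

For $a=a_1x+a_0$ and $b=b_1x+b_0$ write $[a,b]=a_1b_0-a_0b_1$. Homogenizing the Pfaffian and sending one of the four points to infinity, we get
\begin{equation}\label{equ:fay}
 \sum_{\mathrm{cyc}}[a,b]\,c_1\,\sigma(gab)\,\sigma(gc)=0\qquad(a,b,c\in V_1),
\end{equation}
where the sum is over the cyclic permutations of $a,b,c$. The non-negative polynomials contain an open subset of each $V_{2m}$, so \eqref{equ:fay} holds for all $g$.

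Define an alternating form and $k$ functionals on $\R[x]$ by
\begin{gather*}
 \omega(f_1,\dots,f_k)=\Lambda\Big(\det(f_i(x_j))\big/\prod_{i<j}(x_j-x_i)\Big),\\
 L_j(f)=\omega(1,\dots,x^{j-2},f,x^j,\dots,x^{k-1}).
\end{gather*}
Then $\sigma(f)=\omega(f,xf,\dots,x^{k-1}f)$. The determinant $\tau$ of the $L_j$ arises in the same way from $\omega'=L_1\wedge\dots\wedge L_k$. It also satisfies \eqref{equ:fay}. Indeed, its function $B(z,z')$ is, up to sign, the determinant on $V_{k+1}$ of the $L_j(g\,\cdot\,)$ and the evaluations at $z$ and $z'$, and \eqref{equ:fay} is a three-term Pl\"ucker relation. By construction, $\omega-\omega'$ vanishes whenever $k-1$ of its arguments lie in $V_{k-1}$.

We prove $\sigma=\tau$ on $V_N$ by induction on $N$. The case $N=0$ is clear. Assume it on $V_{N-1}$. Since rank one tensors span $V^k_{N-1}$, this gives $\omega=\omega'$ on $V_{N+k-2}$. For $f\in V_N$ with coefficient $f_N$ of $x^N$, it follows that
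\[
 \sigma(f)-\tau(f)=f_N\Phi(f),\qquad\Phi(f)=(\omega-\omega')(f,xf,\dots,x^{k-2}f,x^{N+k-1}).
\]
The polynomial function $\Phi$ vanishes on $V_1$, which settles $N=1$. For $N\geq2$, subtract the identities \eqref{equ:fay} for $\sigma$ and $\tau$, with $g\in V_{N-2}$. Cancel the common factor $g_{N-2}a_1b_1c_1$ from the resulting polynomial identity, and then put $c=1$. This gives
\[
 [a,b]\,\Phi(gab)\,\tau(g)=a_1\Phi(ga)\tau(gb)-b_1\Phi(gb)\tau(ga).
\]
Suppose that $\Phi$ vanishes on $V_{m+1}$, where $0\leq m\leq N-2$. Since $\tau(1)=1$, we get $\Phi(gab)=0$ for generic $g\in V_m$ and $a,b\in V_1$, and hence for all of them. These products contain an open subset of $V_{m+2}$, so $\Phi$ vanishes on $V_{m+2}$. Thus $\Phi=0$ on $V_N$.

So $\sigma=\tau$, and $\Lambda(PQ)$ is the form \eqref{equ:form} of the $L_j$.
\end{proof}

\begin{rem}
The proof uses only the first step of the algorithm, but for all $g$. We do not know whether success in all degrees for $g=1$ alone forces the form \eqref{equ:form}.
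\end{rem}

\appendix

\section{A version of Klein's formula}\label{sec:klein}
The following proof is the index count behind Klein's formula \cite{Kl}, applied to the plane curve parametrized by $U\cap V_{k+2}$. No genericity is needed.

\begin{lemma}\label{lem:klein}
Suppose that $\tau(p^2)\neq0$ for all non-zero $p\in V_2$. Then the monic element of $U$ of degree $k$ has $k$ simple real zeros.
\end{lemma}
\begin{proof}
As $\tau(1)\neq0$, the space $U\cap V_{k+2}$ has a basis of monic polynomials $u_0,u_1,u_2$ of degrees $k,k+1,k+2$. By \eqref{equ:singular} the hypothesis says:
\begin{equation}\label{equ:nosquare}
 U\text{ contains no non-zero }p^2q\text{ with }p\in V_2,\ q\in V_{k-1}.
\end{equation}
Put $\gamma=(u_0,u_1,u_2)$ and
\[
 T(a,b,c)=\frac{\det(\gamma(a),\gamma(b),\gamma(c))}{(b-a)(c-a)(c-b)} .
\]
This is a real symmetric polynomial of degree $k$ in each variable. The coefficient of $(ab)^k$ in it is $u_0(c)$. Letting $b\to a$ gives
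\begin{equation}\label{equ:tangent}
 (c-a)^2\,T(a,a,c)=\det(\gamma(a),\gamma'(a),\gamma(c)).
\end{equation}
We count the zeros of the map $F\colon\C\to\C$, $F(z)=T(z,z,\bar z)$. Since $F(z)=z^{2k}\bar z^k+O(|z|^{3k-1})$, its winding number on a large circle is $k$.

\emph{Real zeros.} For $s\in\R$, the coefficient of $x^k$ in $T(s,s,x)$ is $(u_0u_1'-u_1u_0')(s)$. It is non-zero, since by \eqref{equ:nosquare} no non-trivial combination of $u_0$ and $u_1$ has a double real zero. Dividing by it, we obtain monic polynomials $g_s$ of degree $k$, which tend to $u_0$ as $s\to\pm\infty$. By \eqref{equ:tangent} we have $(x-s)^2g_s\in U$. So by \eqref{equ:nosquare} neither $g_s$ nor $u_0$ has a multiple real zero. Hence they all have the same number $\rho$ of real zeros, and those of $g_s$ are smooth bounded functions $y_1(s)<\dots<y_\rho(s)$.

A real $s$ is a zero of $F$ exactly when $y_i(s)=s$ for some $i$. At such a point the three partial derivatives of $T$ at $(s,s,s)$ have a common value $t$, by symmetry. We have $t\neq0$, because the zero of $g_s$ is simple. Differentiating $T(s,s,y_i(s))=0$ gives $y_i'(s)=-2$ there. So each bounded function $y_i$ crosses the diagonal exactly once, and $F$ has exactly $\rho$ real zeros. At each of them the differential of $F$ is $\zeta\mapsto t(2\zeta+\bar\zeta)$, so the index is $+1$.

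\emph{Non-real zeros.} Off the real axis, $F$ differs by the non-zero real factor $(\bar z-z)^2$ from
\[
 G(z)=\det(\gamma(z),\gamma'(z),\gamma(\bar z)).
\]
So $F$ and $G$ have the same zeros and indices there. For $z\notin\R$ the four vectors $\gamma(z),\gamma'(z),\gamma(\bar z),\gamma'(\bar z)$ span $\C^3$. Otherwise, as they are permuted by conjugation, a non-zero real linear form would annihilate them. This would give a non-zero element of $U\cap V_{k+2}$ divisible by $(x-z)^2(x-\bar z)^2$, contrary to \eqref{equ:nosquare}.

Suppose that $G(z)=0$, so that also $\overline{G(z)}=0$. Then the linear form $\det(\gamma(z),\gamma(\bar z),\,\cdot\,)$ annihilates all four vectors, and hence it is zero. So $\gamma(z)$ and its conjugate $\gamma(\bar z)$ are proportional, and $\gamma(z),\gamma'(z),\gamma'(\bar z)$ form a basis. It follows that
\[
 \p_zG=\det(\gamma(z),\gamma''(z),\gamma(\bar z))=0,\qquad
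 \p_{\bar z}G=\det(\gamma(z),\gamma'(z),\gamma'(\bar z))\neq0 .
\]
Thus every non-real zero is non-degenerate and has index $-1$.

All zeros of $F$ are isolated and lie in a bounded set, so there are finitely many. Their indices add up to the winding number $k$. Hence $\rho\geq k$, and $u_0$ has $k$ simple real zeros.
\end{proof}

\section{Sign changes and the heat flow}\label{sec:heat}
The next lemma is the classical variation diminishing property of the Gaussian kernel, see \cite{Ka}. For polynomials the proof is short.

\begin{lemma}\label{lem:heat}
For $t\geq0$ and a non-zero $u\in\R[x]$, the polynomial $e^{-t\p^2/2}u$ changes sign at least as often as $u$.
\end{lemma}
\begin{proof}
For real $a\neq0$ and a polynomial $g$ we have $(1-a\p)g=-ae^{x/a}(e^{-x/a}g)'$. The function $e^{-x/a}g$ tends to zero at one end of the real line. By Rolle's theorem, $1-a\p$ therefore does not lower the number of sign changes. Neither does $(1-t\p^2/2m)^m$, which is a product of such operators.

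Now let $g=e^{-t\p^2/2}u$ and $g_m=(1-t\p^2/2m)^{-m}g$. Each polynomial $g_m$ changes sign at most as often as $g$. As $m\to\infty$ we have $g_m\to u$, so for large $m$ it changes sign at least as often as $u$.
\end{proof}

\end{document}
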